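\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\Br{\mathbb R}
\def\Bz{\mathbb Z}
\def\Bf{\mathbb F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Complexity of densely repetitive Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that dense repetitivity, in the sense of Lagarias and
Pleasants, does not imply linear repetitivity in any dimension, and
that on the line it does imply zero entropy. Using sequences whose
letters are computed from the binary digits of their positions, we
construct densely repetitive Delone sets in $\Br^d$ whose
patch-counting functions $N(T)$ have any order $T^\alpha$ with
$\alpha\geq d$, others of stretched exponential growth, and one with
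$\log N(T)\asymp T/(\log T)^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
It has been known since Morse and Hedlund \cite{MH} that the recurrence
function of a sequence is bounded below by its complexity, because
different words of the same length must begin at different places.
The same is true of a Delone set $X\subset\Br^d$ (a uniformly discrete
and relatively dense set). A {\em $T$-patch} of $X$ is the part of $X$
in a closed ball of radius $T$ centered at a point of $X$, translated
so that its center is the origin. Let $N_X(T)$ be the number of
$T$-patches, and let $M_X(T)$ be the least radius such that every closed
ball of that radius contains the center of a copy of each of them. The
set is {\em repetitive} if $M_X(T)$ is always finite, and then
$N_X(T)^{1/d}=O(M_X(T))$. Lagarias and Pleasants \cite{LP} singled out
two ways in which $M_X$ can be as small as possible: $X$ is {\em
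linearly repetitive} if $M_X(T)=O(T)$, and {\em densely repetitive} if
$M_X(T)=O(N_X(T)^{1/d})$. They proved that each condition implies
uniform patch frequencies, and they pointed out that the precise
relationship between the two was unclear. Their conjecture that
aperiodic linearly repetitive sets are densely repetitive was proved by
Lenz \cite{Lenz}. As far as we know, the converse has remained open,
as has the question of how many patches a densely repetitive set can
have. Linearly repetitive sets have $N_X(T)=O(T^d)$, and so zero entropy
(see \cite{BLR}), but the definition of dense repetitivity puts no
evident bound on $N_X$.

We prove that the converse fails in every dimension, and by a wide
margin. Write $f\asymp g$ if $f/g$ is bounded above and below by
positive constants for large values of the variable. For every $d$ we
construct aperiodic densely repetitive subsets of lattices in $\Br^d$,
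first with
\begin{equation}\label{poly}
N_X(T)\asymp T^\alpha\quad\text{for any given real }\alpha\geq d,
\end{equation}
then with
\begin{equation}\label{inter}
\log N_X(T)\asymp(\log T)^\beta\ \ (\beta>1)
\qquad\text{or}\qquad
\log N_X(T)\asymp T^\gamma\ \ (0<\gamma<1),
\end{equation}
and last with
\begin{equation}\label{fast}
\log N_X(T)\asymp T/(\log T)^4 .
\end{equation}
Except for the case $\alpha=d$, none of these sets is linearly
repetitive. Before giving the examples we show that on the line there
is not much room above (\ref{fast}): for every densely repetitive
$X\subset\Br$ there is $\theta\in(0,1)$ such that
\begin{equation}\label{upper}
\log N_X(T)=O\bigl(T\,\theta^{\log^*T}\bigr),
\end{equation}
where $\log^*T$ is the number of times that $\log_2$ must be applied to
$T$ to reach a value at most $1$. Thus positive entropy is excluded, and
so are some subexponential rates, such as $\exp(T/\log^*T)$.

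The idea behind (\ref{upper}) is that of the `law of series' of
Downarowicz and Lacroix \cite{DL}: in a process of positive entropy,
the continuations of a long word at its successive occurrences are
nearly independent, so that words cannot recur too regularly. We give
a separate, quantitative argument which allows tiles of unequal
lengths. Sequences of non-integer polynomial complexity and of
intermediate complexity are constructed in \cite{CK,Cassaigne}; the new
requirement here is that at every length every word recur within a
constant multiple of the complexity. To achieve this at high complexity
we borrow a device from Levin's normal numbers \cite{Levin} (see also
\cite{BC}), namely applying the Pascal matrix modulo $2$ to the digits
of a counter.

\section{Sequences, Delone sets, and entropy}\label{sets}
Let $x$ be a one-sided sequence on a finite alphabet $A$. Denote by
$p(n)$ the number of its words of length $n$, and by $G(n)$ the least
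number such that each of these words begins somewhere in every interval
of $G(n)$ positions. Both functions are nondecreasing,
$p(n)\leq G(n)$, and $p(n+1)\leq|A|p(n)$.

\begin{prop}\label{transfer}
If $p$ is unbounded and $G(n)=O(p(n))$, then for each $d\geq1$ there is
an aperiodic densely repetitive Delone set in $\Br^d$, contained in a
lattice, whose patch-counting function is $\asymp p(2\lceil T\rceil)^d$.
\end{prop}

\begin{proof}
Replace $x$ by a two-sided limit point of its shifts. This keeps the
same words and does not increase $G$. Identify $A$ with a set of
rational numbers in $(0,1/2)$, and put
$X=\Bz\cup\{s+x_s:s\in\Bz\}$. The gaps of $X$ are alternately shorter
and longer than $1/2$. So for $T\geq2$ the $T$-patch at $s$ or at
$s+x_s$ determines the letters $x_{s+i}$ with $|i|<\lfloor T\rfloor$.
It is in turn determined by the type of its center and the letters with
$|i|\leq\lceil T\rceil$. Hence
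\[
N_X(T)\asymp p(2\lceil T\rceil),\qquad
M_X(T)\leq G(2\lceil T\rceil+1)+1=O(N_X(T)).
\]
A $T$-patch of the product $X^d$ determines, and is determined by, its
intersections with the coordinate axes. Therefore $N_{X^d}=N_X^d$ and
$M_{X^d}\leq\sqrt d\,M_X$. Since $N_X$ is unbounded, $X$ has no nonzero
period, and then neither does $X^d$.
\end{proof}

For the rest of this section, $X$ is an arbitrary densely repetitive
Delone set in $\Br$. Its gaps take finitely many values, and after
rescaling they lie in $[1,R]$. Fix a shift-invariant probability
measure $\mu$ on the orbit closure of the sequence of gaps. This gives a
random set $Y=\{y_i:i\in\Bz\}$, with $y_0=0$ and stationary gaps
$g_i=y_{i+1}-y_i$, each bounded piece of which is a translate of a piece
of $X$. For $s,t\geq0$ let
\[
P_i(s,t)=(Y-y_i)\cap[-s,t].
\]
We call these sets {\em $(s,t)$-patches}, and we write $N(s,t)$ for
their number and $N(T)=N(T,T)=N_X(T)$. For an $(s,t)$-patch $w$, let
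$\mu(w)$ be the probability that $P_0(s,t)=w$.

By dense repetitivity there is an integer $C$ such that, for $T\geq1$,
every $T$-patch appears among any $CN(T)$ consecutive $P_i(T,T)$. If
$K_0$ is one more than the number of gap values, then a patch has at
most $K_0^k$ extensions by an integer length $k$ on a given side.

We use $H$ and $I$ for entropy and mutual information, with natural
logarithms. The following lemma says that if extending patches to the
right greatly increases their number, then the extension can be
partly predicted from the past.

\begin{lem}\label{gain}
For each $C'\geq1$ there are $\Lambda>1$ and $\epsilon>0$ with the
following property. Let $k$ be a positive integer, let $s\geq0$ and
$0\leq t'<t\leq t'+k$, and suppose that $N=N(s,t)$ satisfies
\[
N\geq\Lambda N(s,t')\quad\text{and}\quad N\geq4K_0^{2k}.
\]
Suppose also that every $(s,t)$-patch appears among any $G$ consecutive
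$P_i(s,t)$, where $G\leq C'N$. Then for every integer $m\geq G+s$,
\begin{equation}\label{gaineq}
I\bigl(P_0(0,t);\,g_{-m},\dots,g_{-1}\bigm|P_0(0,t')\bigr)\geq\epsilon .
\end{equation}
\end{lem}

\begin{proof}
Define $\delta$ by $\log(1/(2\delta))=32C'^2$, and put
$\Lambda=8/\delta$ and $\epsilon=2\delta^2$.

Call an $(s,t')$-patch {\em crowded} if it occurs at two points of $X$
less than $k$ apart. Such a patch is obtained by repeating periodically
the gaps between these two points, so there are at most $K_0^k$ crowded
patches, and at most $K_0^{2k}\leq N/4$ of the $(s,t)$-patches extend
one of them. Also, at most $N/2$ of the $(s,t)$-patches have
$\mu(w)>2/N$. Let $\mathcal W$ consist of those that are of neither
kind. Then
\begin{equation}\label{light}
|\mathcal W|\geq\frac N4,\qquad
\frac1{C'N}\leq\mu(w)\leq\frac2N\quad\text{for }w\in\mathcal W .
\end{equation}

For $0\leq i<G$ put $u_i=P_i(s,t')$, $w_i=P_i(s,t)$, and
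$Z_i=(g_{i-m},\dots,g_{i-1})$. Let $U_i$ be the set of members of
$\mathcal W$ which extend $u_i$ and are not among $w_0,\dots,w_{i-1}$.
If $j<i$ and $u_j=u_i$ is not crowded, then $y_j+t\leq y_i+t'$. It
follows that $U_i$ is a function of $(Z_i,u_i)$. Define
\[
f_i=\frac{\mathbf 1_{\{w_i\in U_i\}}}{\max\{\delta,\ \mu(U_i)/\mu(u_i)\}} .
\]
We have $0\leq f_i\leq1/\delta$, and the mean of $f_i$ would be at most
$1$ if $w_i$ and $Z_i$ were conditionally independent given $u_i$. By
Pinsker's inequality and stationarity,
\begin{equation}\label{pinsker}
\int f_i\,d\mu\leq1+\delta^{-1}\sqrt{I_0/2},
\qquad\text{where } I_0=I(w_0;Z_0\mid u_0).
\end{equation}

Now let $u$ be an $(s,t')$-patch with $l\geq1/\delta$ extensions in
$\mathcal W$. All of them appear among $w_0,\dots,w_{G-1}$, and at their
first appearances $|U_i|$ takes the values $l,l-1,\dots,1$. When
$|U_i|=j$, (\ref{light}) gives $\mu(U_i)/\mu(u)\leq2C'j/l$. These first
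appearances therefore contribute to $\sum f_i$ at least
\[
\sum_{\delta l\leq j\leq l}\frac l{2C'j}
\geq\frac l{2C'}\log\frac1{2\delta}=16C'l .
\]
The patches $u$ with $l<1/\delta$ account for at most
$N(s,t')/\delta\leq N/8$ members of $\mathcal W$. So we always have
$\sum_{i<G}f_i\geq2C'N\geq2G$, and (\ref{pinsker}) yields
$I_0\geq2\delta^2$. Since $P_0(s,0)$ is a function of $Z_0$, the chain
rule shows that $I_0$ is at most the left side of (\ref{gaineq}).
\end{proof}

\begin{thm}\label{entropy}
Every densely repetitive Delone set $X\subset\Br$ satisfies
(\ref{upper}) for some $\theta\in(0,1)$. In particular,
$T^{-1}\log N_X(T)\to0$.
\end{thm}

\begin{proof}
Let $\Lambda_1$ and $\Lambda_2$ be given by Lemma \ref{gain} for $C'=C$
and $C'=C\Lambda_1$ respectively, and let $\epsilon$ be the smaller of
the two corresponding constants. Fix a large integer $b$, and put
$k=\lceil\sqrt b\,\rceil$ and $m=CN(b)+b$. Let $T_0=1$, and let
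$T_{i+1}$ be the least radius with
$N(T_{i+1})\geq\Lambda_1\Lambda_2N(T_i)$, for as long as there is such a
radius not exceeding $b$. This produces $T_0<\dots<T_r\leq b$. The
function $N$ is a right-continuous step function, and at each jump it
is multiplied by at most $4$. Hence $\log N(b)=O(r+1)$.

All but $O(\sqrt b)$ of the indices $i<r$ satisfy $T_{i+1}-T_i\leq k$
and $N(T_i)\geq4K_0^{2k}$. For such an index write $t'=T_i$,
$t=T_{i+1}$, and $G=CN(t)$. If $N(t,t)\geq\Lambda_1N(t,t')$, then the
lemma applies with $s=t$. If not, then
\[
N(t,t')\geq\Lambda_2N(t',t')\quad\text{and}\quad G\leq C\Lambda_1N(t,t'),
\]
and the lemma applies to the reflected set, with $s=t'$. Thus at least
one of
\begin{gather*}
I\bigl(P_0(0,T_{i+1});g_{-m},\dots,g_{-1}\bigm|P_0(0,T_i)\bigr),\\
I\bigl(P_0(T_{i+1},0);g_0,\dots,g_{m-1}\bigm|P_0(T_i,0)\bigr)
\end{gather*}
is at least $\epsilon$.

Let $h_j=H(g_0\mid g_{-j},\dots,g_{-1})$ and
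$\eta(n)=(h_0+\dots+h_{n-1})/n$. Both sequences are nonincreasing and
are unchanged by reflection. Because $P_0(0,b)$ is a function of
$g_0,\dots,g_{b-1}$, the chain rule bounds the sum over $i$ of the first
quantity above by
\[
I(g_0,\dots,g_{b-1};\,g_{-m},\dots,g_{-1})
=\sum_{j<b}(h_j-h_{j+m})\leq b\bigl(\eta(b)-h_{b+m}\bigr).
\]
The sum of the second has the same bound. So there is a constant
$K\geq1$ such that
\begin{equation}\label{predict}
b^{-1}\log N(b)\leq K\bigl(\eta(b)-h_{b+m}+b^{-1/2}\bigr).
\end{equation}

A $b$-patch determines $\lfloor b/R\rfloor$ consecutive gaps, so the
left side of (\ref{predict}) is at least $\eta(b)/(2R)$. With
$\theta_0=1-1/(2RK)$ we get
$h_{b+m}\leq\theta_0\eta(b)+b^{-1/2}$. Since $m$ is at most exponential
in $b$, for large $b$ and $b'=2^{2^b}$ this gives
\[
\eta(b')\leq h_{b+m}+\frac{(b+m)h_0}{b'}\leq\theta_0\eta(b)+2b^{-1/2}.
\]
Passing from $b$ to $b'$ increases $\log^*$ by $2$. Iterating, and using
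the monotonicity of $\eta$, we find that $\eta(b)=O(\theta^{\log^*b})$
with $\theta=\sqrt{\theta_0}$. Now (\ref{upper}) follows from
(\ref{predict}).
\end{proof}

\section{Examples}\label{examples}
By Proposition \ref{transfer}, it is enough to construct sequences with
$G(n)=O(p(n))$ and with $p$ of the desired size. For an integer
$s\geq0$, let $t_i(s)\in\Bf_2$ be the coefficient of $2^i$ in the binary
expansion of $s$. Intervals are now intervals of integers, and a {\em
dyadic interval} is one of the form $[a2^e,(a+1)2^e)$.

\subsection{Example 1}\label{Ex1}
We begin with polynomial growth. Let $\phi$ be a positive nondecreasing
function on $[1,\infty)$ such that $2\leq\phi(2T)/\phi(T)\leq2^K$ for
all $T$ and some integer $K$. We will obtain
$p(n)\asymp G(n)\asymp\phi(n)$. The choice $\phi(T)=T^{\alpha/d}$ then
gives (\ref{poly}).

Put $E_j=K+\lfloor\log_2(\phi(2^j)/\phi(1))\rfloor$, so that
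\[
E_0=K,\qquad 1\leq E_{j+1}-E_j\leq K,\qquad E_j\geq j+K .
\]
Let $e_0,\dots,e_{K-1}$ be a basis of $\Bf_2^K$, and let $v(s)$ be the
exponent of $2$ in $s$. For $s\geq1$ define
\begin{equation}
x_s=\Bigl(s\bmod2^K,\ \sum_{i<E_{v(s)+1}}t_i(s)\,e_{i\bmod K}\Bigr).
\end{equation}

A word of length $2^j$ determines its position modulo $2^{E_j}$. Indeed,
the first coordinate gives the position modulo $2^{E_0}$. If we know it
modulo $2^{E_l}$ for some $l<j$, then we can locate in the word a site
$s$ with $v(s)=l$. The second coordinate of $x_s$ gives the digits
$t_i(s)$ for $E_l\leq i<E_{l+1}$, since these multiply distinct basis
vectors. Hence $p(2^j)\geq2^{E_j}$.

Next consider the word occupying an interval of length $2^j$, and let
$s_*$ be the multiple of $2^j$ in that interval. The letters at the
other sites are unchanged by translation through multiples of
$2^{E_j}$. If $v(s_*)<j+K$, then the whole word recurs with period
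$2^{E_{j+K}}\leq2^{E_j+K^2}$.

If instead $v(s_*)\geq j+K$, put $v'=\min\{v(s_*),E_j\}$. There is a
residue class modulo $2^{E_j+1}$ whose members $s$ all satisfy
$s\equiv s_*\pmod{2^{E_j}}$ and $v(s)=v'$. A dyadic interval of length
$2^{E_j+K+1}$ contains $2^K$ members of this class, and they differ only
in the digits numbered $E_j+1,\dots,E_j+K$. Since $v'\geq j+K$, we have
$E_{v'+1}\geq E_j+K+1$, so the second coordinates of the letters at these
sites run through all of $\Bf_2^K$. Moving $s_*$ to the appropriate one
reproduces the word.

In both cases the word recurs with gaps $O(2^{E_j})$. Thus
$p(2^j)\asymp G(2^j)\asymp\phi(2^j)$, and the other lengths follow by
monotonicity.

\subsection{Example 2}\label{Ex2}
In Example 1 each word had one letter that had to be adjusted. For
faster growth we will adjust many letters at once. Fix integers
$c\geq3$, $E_0\geq0$, and $\ell_0,\ell_1,\dots$ with $\ell_0\geq c$ and
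$\ell_{k+1}\geq\ell_k+2$. Put
\begin{equation}\label{params}
L_k=2^{\ell_k},\quad D_k=L_k/4^k,\quad A_k=E_k+c,\quad
E_{k+1}=A_k+3D_{k+1}.
\end{equation}
The $D_k$ are nondecreasing powers of $2$, all at least $2^c$. We assume
that for every $k$ there is $J$ such that
\begin{equation}\label{cond}
E_k+2\leq\ell_J\leq E_k+c-1\quad\text{and}\quad L_{k+1}\leq4^{J-1}.
\end{equation}
Since $\ell_J\geq c+2J$, this implies that
\begin{equation}\label{room}
8L_{k+1}\text{ divides }2^{E_k}.
\end{equation}
We will construct a sequence for which
\begin{equation}\label{order}
p(n)\asymp G(n)\asymp2^{E_k+n/4^k}\quad\text{for }L_k<n\leq L_{k+1},
\end{equation}
with constants independent of $k$. Parameters satisfying (\ref{cond})
are chosen in Examples 3 and 4.

First we define sets $\Bz=S_0\supset S_1\supset\cdots$. The set $S_k$
will have period $L_k$ and exactly one point, called $s_k(\nu)$, in each
interval $[4^k\nu,4^k(\nu+1))$. Given $S_k$, let
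\begin{equation}
S_{k+1}=\{s_k(\nu):\nu\equiv\lfloor\nu/D_{k+1}\rfloor\pmod4\},
\qquad F_k=S_k\setminus S_{k+1}.
\end{equation}
Because $4$ divides $D_{k+1}$, this selects one index from each block
$\{4a,\dots,4a+3\}$. Because $D_k$ divides $D_{k+1}$, adding $D_{k+1}$
to $\nu$ translates $s_k(\nu)$ by $L_{k+1}/4$. Hence $S_{k+1}$ has the
required properties, and moreover
\begin{equation}\label{four}
\text{the sets }S_{k+1}-uL_{k+1}/4\quad(u=0,1,2,3)\quad
\text{partition }S_k .
\end{equation}

We regard a function $\Bz\to\Bf_2$ supported on $S_k$ as a function of
the index $\nu$, and we let $\tau$ be the shift in $\nu$. Let $V_k(m)$
be the kernel of $(1+\tau)^m$ on these functions. It has as a basis the
functions $\binom\nu i\bmod2$, $0\leq i<m$. As it is the solution space
of a recurrence of order $m$, its members take each of the $2^m$
possible patterns exactly once on any $m$ consecutive points of $S_k$.
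If $m$ is a power of $2$, then $(1+\tau)^m=1+\tau^m$. So, writing
$D=D_{k+1}$, we see that $V_k(4D)$ and $V_{k+1}(D)$ consist of the
functions of period $L_{k+1}$ supported on $S_k$ and on $S_{k+1}$
respectively. Also
\[
(1+\tau)^{3D}=1+\tau^D+\tau^{2D}+\tau^{3D},
\]
so $V_k(3D)$ consists of the members of $V_k(4D)$ that sum to zero over
each set $\{s+uL_{k+1}/4:0\leq u<4\}$, $s\in S_k$. By (\ref{four}) each
of these sets has one point in $S_{k+1}$. Therefore
\begin{equation}\label{split}
V_k(4D_{k+1})=V_k(3D_{k+1})\oplus V_{k+1}(D_{k+1}).
\end{equation}

To each $i$ with $E_k\leq i<E_{k+1}$ we now assign a function $b_i$
supported on $S_k$.
\begin{enumerate}
\item For $D_k\leq j<3D_{k+1}$, let $b_{A_k+j}$ be $\binom\nu j$ on
$S_k$. When $k=0$, use this definition also for $0\leq j<D_0$.
\item For $k\geq1$ and $0\leq j<D_k$, let $b_{A_k+j}$ be the component
in $V_k(D_k)$, under (\ref{split}), of
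$\binom\nu{3D_k+j}\in V_{k-1}(4D_k)$.
\item Choose $c$ points of $F_k\cap[0,L_{k+1})$, and let
$b_{E_k},\dots,b_{A_k-1}$ be the indicator functions of their residue
classes modulo $2L_{k+1}$.
\end{enumerate}
All of these functions have period $2L_{k+1}$. Those in (2) form a basis
of $V_k(D_k)$. It follows that for $D_k\leq m\leq4D_{k+1}$ the first $m$
terms of the list
\begin{equation}\label{list}
b_{A_k},\ \dots,\ b_{E_{k+1}-1},\quad
b_{A_{k+1}},\ \dots,\ b_{A_{k+1}+D_{k+1}-1}
\end{equation}
form a basis of $V_k(m)$.

We also need two independence properties. For an interval $W$,
\begin{align}
&b_i\ (A_k\leq i<E_{k+1})\text{ are independent on }F_k\cap W
\text{ if }|W|=L_{k+1},\label{ind1}\\
&b_i\ (E_k\leq i<E_{k+1})\text{ are independent on }F_k\cap W
\text{ if }|W|=2L_{k+1}.\label{ind2}
\end{align}
In either case a linear combination that vanishes on $F_k\cap W$
vanishes on $F_k$, by periodicity. In the first case it then belongs to
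both summands of (\ref{split}), so it is zero. In the second case,
comparing its values at each point chosen in (3) and at the translate of
that point by $L_{k+1}$ shows that the first $c$ coefficients vanish,
which leaves us in the first case.

The sequence is defined for $s\geq0$ by
\begin{equation}\label{def}
x_s=(s\bmod2^{E_0},\ \xi_s),\qquad
\xi_s=\sum_{i\geq E_0}t_i(s)\,b_i(s).
\end{equation}
By (\ref{room}), the terms with $i<E_k$ depend only on $s$ modulo
$2^{E_k}$, and the remaining terms vanish off $S_k$. So off $S_k$ the
sequence has period $2^{E_k}$.

To estimate $G(n)$, let $W$ be an interval of length $n$, where
$L_k<n\leq L_{k+1}$, and let $m=|W\cap S_k|$. Then
\begin{equation}\label{count}
D_k\leq m\leq4D_{k+1}\quad\text{and}\quad|m-n/4^k|\leq2 .
\end{equation}
Take $J$ as in (\ref{cond}), and translate $W$ by a multiple of
$2^{E_k}$ so that it begins in $[0,2^{E_k})$. Since $n\leq4^{J-1}$, it
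contains at most two points of $S_{J-1}$. By (\ref{four}), a further
translation by $uL_J/4$, for a suitable $u\in\{0,1,2,3\}$, produces an
interval $W'$ that is {\em disjoint from $S_J$}. By (\ref{cond}) this
translation is also by a multiple of $2^{E_k}$, and
$W'\subset[0,2L_J)\subset[0,2^{A_k})$.

Let $s\in W'$, and let $z\geq0$ be a multiple of $2^{A_k}$. We claim that
$b_i(s+z)=b_i(s)$ for every $i$. For $i<E_J$ this holds because $b_i$
has period $2L_J$, which divides $z$. For $i\geq E_J$ both sides vanish,
since neither $s$ nor $s+z$ lies in $S_J$. There are no carries in the
sum $s+z$, and so
\begin{equation}\label{steer}
\xi_{s+z}=\xi_s+\sum_{i\geq A_k}t_i(z)\,b_i(s)\qquad(s\in W').
\end{equation}
The first $m$ terms of (\ref{list}) have indices in $[A_k,A_k+m+c)$, and
they span all functions on $W'\cap S_k$. Thus, as $z$ runs through the
multiples of $2^{A_k}$ in any dyadic interval of length $2^{A_k+m+c}$,
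each of the $2^m$ patterns of $\xi$ appears on $(W'+z)\cap S_k$. The
letters off $S_k$, and all the first coordinates, are the same as they
were on $W$. In particular the word on $W$ begins somewhere in every
such dyadic interval, and (\ref{count}) gives
\begin{equation}\label{Gbound}
G(n)\leq2^{E_k+n/4^k+2c+3}.
\end{equation}

To estimate $p(n)$, we first check by induction that a word of length
$4L_k$ determines its position modulo $2^{E_k}$. For $k=0$ this is read
from the first coordinate. Suppose that the position of a word of length
$4L_{k+1}$ is known modulo $2^{E_k}$. By (\ref{room}) we can locate in it
an interval of length $2L_{k+1}$ that lies in one dyadic interval of
length $2^{E_k}$. On this interval the digits $t_i$ with $i\geq E_k$ are
constant, and the terms of (\ref{def}) with $i<E_k$ are known. On $F_k$
the terms with $i\geq E_{k+1}$ vanish. So (\ref{ind2}) determines the
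digits $t_i$ for $E_k\leq i<E_{k+1}$, as required.

Now let $L_k<n\leq L_{k+1}$ with $k\geq1$. Consider the $2^{E_k-c-1}$
residues modulo $2^{E_k}$ whose digits numbered
$E_{k-1}-1,\dots,A_{k-1}-1$ vanish. A word of length $n$ cannot begin at
two different residues of this kind. For since $n\geq4L_{k-1}$, the word
determines its position modulo $2^{E_{k-1}}$. By (\ref{room}) its first
$L_k$ sites lie in one dyadic interval of length $2^{E_{k-1}}$, and then
(\ref{ind1}) determines the digits numbered $A_{k-1},\dots,E_k-1$. On
the other hand, (\ref{steer}) and (\ref{count}) show that at least
$2^{n/4^k-2}$ different words begin at each residue. Therefore
\begin{equation}
p(n)\geq2^{E_k+n/4^k-c-3}.
\end{equation}
Together with (\ref{Gbound}) and $p\leq G$, this proves (\ref{order}).

\subsection{Example 3}\label{Ex3}
Condition (\ref{cond}) is easily met when the $\ell_k$ have bounded
differences. Suppose that
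\[
\ell_0=c,\qquad2\leq\ell_{k+1}-\ell_k\leq c-2,\qquad\ell_k-2k\to\infty ,
\]
and that $E_0\geq c$. Given $k$, let $J$ be the least index with
$\ell_J\geq E_k+2$. Then $\ell_J\leq E_k+c-1$. Further,
$J\geq E_k/c-1$ and $\ell_{k+1}\leq c(k+2)$. The numbers $E_k-E_0$ do not
depend on $E_0$, and they grow faster than linearly because
$D_k\to\infty$. So if $E_0$ is large enough we have
$\ell_{k+1}\leq2J-2$ for all $k$, and (\ref{cond}) holds. By
(\ref{order}),
\[
\log p(n)\asymp D_0+\dots+D_k\quad\text{for }L_k<n\leq L_{k+1}.
\]

Given $\beta>1$, take $c$ large and
$\ell_k=c+2k+\lfloor(\beta-1)\log_2(k+1)\rfloor$. Then
$D_k\asymp k^{\beta-1}$ and $\log p(n)\asymp(\log n)^\beta$. Given
$0<\gamma<1$, take $c$ large and
$\ell_k=c+\lfloor2k/(1-\gamma)\rfloor$. Then $D_k\asymp L_k^\gamma$ and
$\log p(n)\asymp n^\gamma$. This gives (\ref{inter}).

\subsection{Example 4}\label{Ex4}
To reach (\ref{fast}) the $\ell_k$ must grow geometrically, and we
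arrange (\ref{cond}) by making each number $E_k+2$ one of them. Take
$c=3$, and let
\[
Q_k=[100\cdot2^{k/2},\ 100\cdot2^{(k+1)/2})\subset\Br .
\]
Define $\ell_k\in Q_k$ recursively. If $E_j+2\in Q_k$ for some $j<k$,
let $\ell_k=E_j+2$. Otherwise let $\ell_k$ be the integer part of the
midpoint of $Q_k$. Start the recursion (\ref{params}) with $E_0=L_0$.

We check by induction that this is unambiguous and that
$\ell_{k+1}\geq\ell_k+8$. Suppose that $\ell_0,\dots,\ell_k$ have
differences at least $8$. Then $D_{j+1}\geq64D_j$ for $j<k$, and so
\begin{equation}\label{ED}
D_j\leq E_j\leq7D_j\quad\text{for }j\leq k .
\end{equation}
Each of the numbers $E_j+2$, $1\leq j\leq k$, is thus more than twice
the preceding one, so at most one of $E_0+2,\dots,E_k+2$ lies in
$Q_k\cup Q_{k+1}$. Hence $\ell_{k+1}$ is well defined, and at least one
of $\ell_k,\ell_{k+1}$ comes from a midpoint. Their difference is then
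at least $8$.

Since $2k\leq\ell_k/10$, we have $E_k\geq D_k\geq L_k^{9/10}$.
Consequently $E_k+2$ lies in $Q_J$ for some $J>k$, and
$\ell_J=E_k+2=E_k+c-1$. From $\ell_J\in Q_J$, $L_k\geq2^{100}$, and
$\ell_{k+1}<2\ell_k$ we obtain
\[
4^{J-1}\geq\Bigl(\frac{\ell_J}{200}\Bigr)^4
\geq\frac{L_k^{18/5}}{200^4}\geq L_k^2\geq L_{k+1}.
\]
So (\ref{cond}) holds. For $L_k<n\leq L_{k+1}$ we have
$\log n\asymp2^{k/2}$, and $E_k\leq7n/4^k$ by (\ref{ED}). Therefore
(\ref{order}) gives $G(n)\asymp p(n)$ and
\[
\log p(n)\asymp n/4^k\asymp n/(\log n)^4,
\]
which proves (\ref{fast}).

\begin{rem}
We have not found the exact largest rate of growth on the line, which
lies between (\ref{fast}) and (\ref{upper}). The examples exist in all
dimensions, but the proof of Theorem \ref{entropy} is one-dimensional,
and we leave open whether a densely repetitive set in $\Br^d$, $d\geq2$,
can have positive entropy.
\end{rem}

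\end{document}
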